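\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{The sharp regularity threshold for the Navier-Stokes-Maxwell equations with the Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range of Sobolev exponents in which the Navier-Stokes-Maxwell equations with the Hall effect are well-posed in dimension $d\in\{2,3\}$. Kang, Lee and Nguyen obtained global solutions for small data in $H^{s-1}\times H^s\times H^s$ with $s>\frac d2$, and left open the cases $s=\frac d2$ and $0<s<\frac d2$. We settle both. For $s=\frac d2$ the system is globally well-posed for small data and locally well-posed for all data. For $0<s<\frac d2$ it is ill-posed: a generic datum with electromagnetic field in $H^s$ has no weak solution that satisfies the energy inequality and remains bounded in $H^s$, on any time interval. At the critical exponent we also find the optimal smallness condition for estimates that are uniform in the speed of light $c$. The admissible radius is of order $(\log c)^{-1/2}$.
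\end{abstract}

\noindent\textbf{Keywords:} Navier-Stokes-Maxwell, Hall effect, critical regularity, well-posedness, ill-posedness.

\noindent\textbf{Mathematics Subject Classification:} 35Q35, 35Q60, 35R25, 76D03, 76W05.

\section{Introduction}

\subsection{The systems}

We study a viscous incompressible plasma governed by
\begin{equation}\label{GO}\tag{NSM-GO}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla\pi_1&=\nu\Delta v+j\times B,\\
\tfrac1c\partial_tE-\curl B&=-j,\\
\tfrac1c\partial_tB+\curl E&=0,\\
j+\kappa j\times B&=\sigma(cE+v\times B-\nabla\pi_2),\\
\dv v=\dv E&=\dv B=\dv j=0
\end{aligned}\right.
\end{equation}
on $\R^d$, $d\in\{2,3\}$. The velocity $v$, electric field $E$, magnetic field $B$ and current $j$ take values in $\R^3$, and $\partial_3=0$ when $d=2$. The parameters $\nu,\sigma,\kappa,c>0$ are the viscosity, the conductivity, the Hall coefficient and the speed of light. The fourth line is the generalized Ohm's law; see \cite{ADFL} for the origin of the Hall term $\kappa j\times B$. The formal limit $c\to\infty$ is the Hall-magnetohydrodynamics system
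\begin{equation}\label{HMHD}\tag{H-MHD}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla\pi&=\nu\Delta v+(\curl B)\times B,\\
\partial_tB-\tfrac1\sigma\Delta B&=\curl\big((v-\tfrac\kappa\sigma\curl B)\times B\big),\qquad \dv v=\dv B=0.
\end{aligned}\right.
\end{equation}

We write $U:=(E,B)$, $\Gamma:=(v,E,B)$ and $X^s:=H^{s-1}\times H^s\times H^s$. Initial data are always divergence-free. We denote by $\PP$ the Leray projection, by $\|\cdot\|_p$ the $L^p(\R^d)$ norm and by $\langle\cdot,\cdot\rangle$ the $L^2$ pairing. In $L^pL^q$ the first exponent refers to time.

A \emph{weak solution} on $[0,T]$ is a distributional solution (the first and fourth equations being tested with divergence-free fields) such that $\Gamma$ is weakly continuous in $L^2$, $\Gamma(0)=\Gamma_0$, and
\begin{equation}\label{energy}
\frac12\|\Gamma(t)\|_2^2+\int_0^t\nu\|\nabla v\|_2^2+\frac1\sigma\|j\|_2^2\,d\tau\le\frac12\|\Gamma_0\|_2^2\qquad\text{for }t\in[0,T].
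\end{equation}
We call it \emph{strong} if also $v,B\in L^2(0,T;L^\infty)$.

\subsection{The state of the art}

\textbf{A. The case without the Hall term.} For the usual Ohm's law $j=\sigma(cE+v\times B)$, little regularity is required of the electromagnetic field. For $d=2$, Masmoudi \cite{Ma} proved global well-posedness in $L^2\times H^s\times H^s$ with $0<s<1$, and Ars\'enio and Gallagher \cite{AG} obtained bounds that are uniform in $c$. For $d=3$, small data in $\dot H^{1/2}$ give global solutions \cite{GIM}; see \cite{HIS} for recent work on their decay. Well-posedness and norm inflation for the inviscid system are studied in \cite{AH,Ho}.

\textbf{B. The case of \eqref{HMHD}.} Danchin and Tan \cite{DT1,DT2} constructed small global solutions at the critical regularity. For $d=3$, Zhu \cite{Zhu} recently proved norm inflation in $H^{s-1}\times H^s$ with $1<s<\frac32$, caused by the transport of $B$ by the fluid. These results do not decide the problem for finite $c$, since the Maxwell system is hyperbolic at frequencies above $c$.

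\textbf{C. The case of \eqref{GO}.} A conditional derivation of \eqref{HMHD} is given in \cite{PWX}. The closest work to ours, and the best well-posedness result we know of, is due to Kang, Lee and Nguyen \cite[Theorem 1.1]{KLN}. For $s>\frac d2$, they prove global well-posedness when $\|\Gamma_0\|_{X^s}$ is small, with constants independent of $c\ge1$. Their proof treats the Hall term as a perturbation through the embedding $H^s\subset L^\infty$. They leave open the global problem for $s=\frac d2$ and for $0<s<\frac d2$, as well as the well- or ill-posedness in $X^{d/2}$ \cite[Remarks 1.1 and 1.2]{KLN}.

\subsection{Main results}

Our results answer these questions. They are:
\begin{enumerate}
\item well-posedness for all $s\ge\frac d2$, in Theorem \ref{T1};
\item ill-posedness for all $0<s<\frac d2$, in Theorem \ref{T2};
\item optimality of the dependence on $c$ at $s=\frac d2$, in Theorem \ref{T3}.
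\end{enumerate}

\subsubsection{Global and local well-posedness}

Fix a radial $\theta\in C_c^\infty(\R^d;[0,1])$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. Let $S_k:=\theta(2^{-k}D)$ for $k\ge0$, $S_k:=0$ for $k<0$, and $\Delta_k:=S_k-S_{k-1}$. For $c\ge1$, let $k_c:=\lfloor\log_2c\rfloor$ and
\[
\cS_c(\Gamma_0):=\|\Gamma_0\|_{X^{d/2}}+\sum_{0\le k\le k_c}\|\Delta_k\Gamma_0\|_{X^{d/2}}.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{Sc}
\cS_c(\Gamma_0)\le C\sqrt{\log(2c)}\,\|\Gamma_0\|_{X^{d/2}},\qquad \cS_c(\Gamma_0)\le C(s)\|\Gamma_0\|_{X^s}\quad\text{for }s>\tfrac d2.
\end{equation}

\begin{theorem}[Well-posedness down to the critical exponent]\label{T1}
Let $d\in\{2,3\}$, $c\ge1$, $\kappa,\nu,\sigma>0$, $s\ge\frac d2$ and $\Gamma_0\in X^s$.
\begin{enumerate}
\item[(i)] \textnormal{(Global well-posedness).} There are constants $C_1,C_2$, depending only on $d,\kappa,\nu,\sigma,s$, such that if
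\begin{equation}\label{A}\tag{A}
C_1\cS_c(\Gamma_0)\le1,
\end{equation}
then \eqref{GO} has a unique global strong solution. It satisfies $\Gamma\in C([0,\infty);X^s)$ and
\begin{multline}\label{bound}
\sup_{t\ge0}\|\Gamma(t)\|^2_{X^s}+\int_0^\infty\|(\nabla v,\nabla B)\|^2_{H^{s-1}}+\|v\|_\infty^2+c^2\|E\|_{H^s}^2\,dt\\
+\|j\|^2_{L^2H^s+L^1H^s}\le C_2\|\Gamma_0\|_{X^s}^2.
\end{multline}
For each finite $T$, the map $\Gamma_0\mapsto\Gamma\in C([0,T];X^s)$ is continuous on the set \eqref{A}. If $s>\frac d2$, then also $\|j\|_{L^2H^s}\le C\|\Gamma_0\|_{X^s}$, with $C$ independent of $c$ and uniform on bounded sets of data.

\item[(ii)] \textnormal{(Local well-posedness for large data).} Without \eqref{A}, there is a unique strong solution on some interval $[0,T]$, and $\Gamma\in C([0,T];X^s)$. On each compact set of data, $T$ can be chosen uniformly and the solution map is continuous.

\item[(iii)] \textnormal{(The limit as $c\to\infty$).} Suppose that $\Gamma_0^c$ satisfies \eqref{A} for each $c$ and that $(v_0^c,B_0^c)\rightharpoonup(v_0,B_0)$ in $L^2$. Then a subsequence of $(v^c,B^c)$ converges in $L^2_{\rm loc}$ to a distributional solution of \eqref{HMHD} with datum $(v_0,B_0)$.
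\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{Sc}, Part $(i)$ contains \cite[Theorem 1.1-$(i)$]{KLN} and extends it to $s=\frac d2$. For $s>\frac d2$ it allows $\|\Gamma_0\|_{X^s}$ to be arbitrarily large. Smallness in the critical Besov space $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}\times B^{d/2}_{2,1}$ implies \eqref{A} for all $c$ at once.
\end{remark}

\subsubsection{Ill-posedness and optimality}

\begin{theorem}[Ill-posedness below the critical exponent]\label{T2}
Let $d\in\{2,3\}$, $c,\kappa,\nu,\sigma>0$, $0<s<\frac d2$, $q\ge0$ and $\mathcal X:=H^q\times H^s\times H^s$.
\begin{enumerate}
\item[(i)] \textnormal{(Norm inflation near every datum).} For every $\Gamma_*\in\mathcal X$ and $\delta>0$ there are $\Gamma_0\in H^\infty$ and $T\in(0,\delta)$ such that $\|\Gamma_0-\Gamma_*\|_{\mathcal X}<\delta$ and every weak solution on $[0,T]$ with datum $\Gamma_0$ satisfies $\|B(T)\|_{H^s}>\delta^{-1}$.
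\item[(ii)] \textnormal{(Generic nonexistence).} For every $\Gamma_0$ in a dense $G_\delta$ subset of $\mathcal X$ and every $T>0$, there is no weak solution on $[0,T]$ with $B\in L^\infty(0,T;H^s)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality of the logarithm]\label{T3}
Let $d\in\{2,3\}$ and $\kappa,\nu,\sigma>0$. For every $C_*>0$ there is $K_*>0$ with the following property. For all large $c$ there is $\Gamma_0\in H^\infty$ with $\|\Gamma_0\|_{X^{d/2}}\le K_*(\log c)^{-1/2}$ such that every weak solution on $[0,T]$, $T=1/(\sigma c^2)$, satisfies
\[
\|B(T)\|_{H^{d/2}}>C_*\|\Gamma_0\|_{X^{d/2}}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{T2} holds for a fixed speed of light, for arbitrarily small data and for arbitrarily regular velocities. The loss is caused by the Hall term. Compare with \cite{Ma}, where for $d=2$ the same range of $s$ is well-posed without it.
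\item Fix any sufficiently large $C_2$. By Theorems \ref{T1} and \ref{T3}, the largest centered ball of $X^{d/2}$ on which global solutions exist and satisfy \eqref{bound} has radius comparable to $(\log c)^{-1/2}$ as $c\to\infty$.
\item We do not show that the smooth solutions in Theorems \ref{T2}-$(i)$ and \ref{T3} survive until time $T$. If they do, their norms inflate. Theorem \ref{T2}-$(ii)$ and the previous comment hold in either case. Global regularity for large smooth data remains open.
\end{enumerate}
\end{remark}

Section \ref{S2} explains the ideas. Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems, and Section \ref{S6} contains the auxiliary estimates.

\section{Strategy of proofs}\label{S2}

$\bullet$ For Theorem \ref{T1} we use the electron velocity $u:=v-\frac\kappa\sigma j$, as Danchin and Tan \cite{DT1} did for \eqref{HMHD}. Ohm's law becomes
\begin{equation}\label{Ohm}
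u+\kappa\PP(u\times B)=g,\qquad\text{where } g:=v-\kappa cE.
\end{equation}
The map $u\mapsto\PP(u\times B)$ is skew-adjoint on divergence-free fields, so \eqref{Ohm} can be solved without any smallness of $\|B\|_\infty$. The main point is an $L^\infty$ estimate for $u$ that loses only a small power of a H\"older norm of $B$ (Lemma \ref{LOhm}). This norm is square integrable in time by a damped Strichartz estimate of the kind developed in \cite{AH}. Persistence of regularity and continuity follow from frequency envelopes in the sense of \cite{Tao}.

$\bullet$ Theorems \ref{T2} and \ref{T3} rest on a Cherenkov-type instability. Where $B\approx0$ and $j\approx-Je_1$, a light wave of high frequency moving in the direction $e_1$ grows at the rate $\frac c2(\kappa J-\sigma c)$. We therefore need a current whose integral along a light ray is large. For Theorem \ref{T3}, an electric field with a logarithmic peak is enough.

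For Theorem \ref{T2} we concentrate the current twice. First, a magnetic field homogeneous of degree zero, which is locally in $H^s$ for $s<\frac d2$, turns a smooth electric field into a current of size $|x|^{\varepsilon-1}$. This is an example of Meyers type \cite{Me}; for scalar equations with a skew-symmetric coefficient see \cite{FP}. Such a current is still integrable along rays. We then add a thin light wave of large amplitude, which acts as an insulating wall. The wall has narrow channels that move with it at the speed of light, and the current in them is larger by a factor $M\gg1$. This structure is a laminate of rank two, as in the theory of composites \cite{Mi}. A small wave placed in the channels is amplified as much as we wish. A relative energy estimate transfers the growth to every weak solution.

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section implicit constants depend only on $d,\kappa,\nu,\sigma,s$. Put $r:=s+2$. A weight $m_k=2^{kd/2}\omega_k$, $k\ge0$, is \emph{admissible} if
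\begin{equation}\label{adm}
2^{3/4}\le\frac{m_{k+1}}{m_k}\le2^r,\qquad\omega_k\ge\omega_0\ge1,\qquad\sum_{k\le k_c}\omega_k^{-2}\le15.
\end{equation}
With $m_k':=2^{-k}m_k$, define
\[
\|f\|_m^2:=\sum_km_k^2\|\Delta_kf\|_2^2,\quad|f|_m:=\|\nabla f\|_{m'},\quad\|f\|_Y:=\sum_k\|\Delta_kf\|_\infty,\quad\|\Gamma\|_{X_m}:=\|v\|_{m'}+\|U\|_m,
\]
and let $H_m$ be the space with norm $\|\cdot\|_m$. The first two conditions in \eqref{adm} give
\begin{equation}\label{prod}
\begin{gathered}
\|fh\|_m\lesssim\|f\|_\infty\|h\|_m+|f|_m\|h\|_\infty,\qquad|fh|_m\lesssim\|f\|_\infty|h|_m+|f|_m\|h\|_\infty,\\
\|fh\|_{m'}\lesssim\|f\|_m\|h\|_m.
\end{gathered}
\end{equation}
Indeed, $\Delta_k(fh)=\sum_{l\ge k-2}\Delta_k(S_lf\,\Delta_lh+S_{l-1}h\,\Delta_lf)$. This proves the first two estimates for the blocks $k\ge3$. For $k\le2$ use H\"older's inequality and $m_0\|\nabla f\|_2\lesssim|f|_m$. The third estimate follows from $\|S_lf\|_\infty\lesssim(l+1)\|f\|_m$.

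We first study \eqref{Ohm} at a fixed time, for a general divergence-free $g$. Set
\[
\cC_k:=\Delta_k(u\times B)-\Delta_ku\times S_{k-4}B,\qquad q_k:=2^{-k}\|\nabla S_{k-4}B\|_\infty.
\]
Split $B=S_{k-4}B+\sum_{l\ge k-3}\Delta_lB$ and apply the mean value theorem to the commutator with the first part. For $p\in\{2,\infty\}$ and $k\ge0$ this gives
\begin{equation}\label{comm}
\|\cC_k\|_p\lesssim q_k\sum_{|l-k|\le2}\|\Delta_lu\|_p+\sum_{l\ge k-3}\|S_{l+5}u\|_\infty\|\Delta_lB\|_p.
\end{equation}
For $k\ge1$, let $P_k$ be $\PP$ composed with a smooth radial cutoff to $|\xi|\approx2^k$ that equals $1$ on the spectrum of $\Delta_k$. It is self-adjoint, its kernel is $2^{kd}\mathcal K(2^kx)$ with $\mathcal K$ Schwartz, and
\begin{equation}\label{block}
\Delta_ku+\kappa P_k(\Delta_ku\times S_{k-4}B)=\Delta_kg-\kappa P_k\cC_k.
\end{equation}
Testing \eqref{Ohm} with $u$ and \eqref{block} with $\Delta_ku$, we obtain
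\begin{equation}\label{L2}
\|u\|_2\le\|g\|_2,\qquad\|\Delta_ku\|_2\le\|\Delta_kg\|_2+\kappa\|\cC_k\|_2.
\end{equation}

\begin{lemma}\label{Linv}
If $p>\frac d2$ and $B\in H^p$, then $u\mapsto u+\kappa\PP(u\times B)$ is an isomorphism of the divergence-free fields in $H^p$. Its inverse is bounded, and Lipschitz in $B$, on bounded subsets of $H^p$.
\end{lemma}
\begin{proof}
For small $\eta>0$, \eqref{comm} and \eqref{L2} give $\|u\|_{H^p}\le C(\|g\|_{H^p}+\|B\|_{H^p}\|u\|_{H^{p-\eta}})$. Interpolation with $\|u\|_2\le\|g\|_2$ yields $\|u\|_{H^p}\le C(\|B\|_{H^p})\|g\|_{H^p}$. The method of continuity along $\tau B$, $0\le\tau\le1$, gives surjectivity. The resolvent identity gives the Lipschitz bound.
\end{proof}

\begin{lemma}\label{LOhm}
There is $\delta_0>0$ with the following property. Let $m$ be admissible and let $u,g,B\in H^r$ satisfy \eqref{Ohm}. Suppose that $\Lambda\ge1$ and
\[
\|B\|_m\le\delta\le\delta_0,\qquad\|\Delta_kB\|_\infty\le\delta\Lambda2^{-(k-k_c)/8}\quad\text{for }k>k_c.
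\]
Then, with $G:=|g|_m+\|g\|_Y$,
\[
\|u\|_\infty+|u|_m\lesssim\Lambda^{1/2}G,\qquad\|u\times B\|_m\lesssim\delta\Lambda G.
\]
\end{lemma}
\begin{proof}
Let $b_k:=2^{kd/2}\|\Delta_kB\|_2\le\delta/\omega_k$. By \eqref{adm} and Bernstein's inequality,
\begin{equation}\label{Binf}
q_k+\sum_{l\le k_c}b_l\lesssim\delta,\qquad\|B\|_\infty\lesssim\delta+\delta\sum_{n\ge1}\min\{1,\Lambda2^{-n/8}\}\lesssim\delta\log(2\Lambda).
\end{equation}

\emph{(a) The weighted norm.} Use \eqref{comm} and \eqref{L2} for $k\ge1$, noting that $q_k=0$ for $k<4$. For the lowest block use $\|\nabla\Delta_0(u-g)\|_2\lesssim\|u\|_\infty\|B\|_2$. After absorbing the terms with $q_k$, we get
\begin{equation}\label{um}
|u|_m\lesssim|g|_m+\delta\|u\|_\infty.
\end{equation}

\emph{(b) Low frequencies in $L^\infty$.} Put $u_0:=\|\Delta_0u\|_\infty$ and $u_k:=2^{kd/2}\|\Delta_ku\|_2$ for $k\ge1$, and define $g_k$ likewise. Since $\Delta_0(u-g)=-\kappa\PP\cC_0$, for every $k\ge0$ we have
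\[
u_k\lesssim g_k+q_k\sum_{|l-k|\le2}u_l+\sum_{l\ge k-3}2^{(k-l)d/2}b_l\sum_{i\le l+5}u_i.
\]
Multiply by $\phi_k:=2^{-(k-k_c)_+/24}$ and sum. By \eqref{adm}, $\sum\phi_kg_k\lesssim G$. The last term contributes at most $C\sum_iu_i\sum_{l\ge i-5}\phi_lb_l$, and by \eqref{Binf}
\begin{equation}\label{tail}
\phi_i^{-1}\sum_{l\ge i-5}\phi_lb_l\lesssim\delta.
\end{equation}
Hence $\sum\phi_ku_k\lesssim G$ if $\delta_0$ is small. In particular,
\begin{equation}\label{low}
\|S_{k_c+n}u\|_\infty\lesssim2^{n/24}G\qquad\text{for }n\ge0.
\end{equation}

\emph{(c) High frequencies in $L^\infty$.} We localize \eqref{block} by conjugating with a weight, in the manner of Combes and Thomas \cite{CT}. Fix $k>k_c$, $x_0\in\R^d$ and $\vartheta\in(0,1]$, and let $w(x):=(1+|\vartheta2^k(x-x_0)|^2)^{-1}$. Then
\[
|w(y)/w(x)-1|\le\vartheta\big(2^k|x-y|+4^k|x-y|^2\big).
\]
By Young's inequality, $wP_kw^{-1}$ and $w^{-1}P_kw$ differ from $P_k$ by $O(\vartheta)$ as operators on $L^2$. Let $z:=w\Delta_ku$ and let $h$ be the right-hand side of \eqref{block}. Test \eqref{block} with $w^2\Delta_ku$. Since $wP_kw^{-1}z=z$ is pointwise orthogonal to $z\times S_{k-4}B$,
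\[
\|z\|_2^2+\kappa\big\langle z\times S_{k-4}B,(w^{-1}P_kw-wP_kw^{-1})z\big\rangle=\langle wh,z\rangle.
\]
Take $\vartheta$ to be a small multiple of $(1+\|B\|_\infty)^{-1}$. Then $\|z\|_2\le2\|wh\|_2\lesssim(\vartheta2^k)^{-d/2}\|h\|_\infty$. Also $|\Delta_ku(x_0)|=|P_k(w^{-1}z)(x_0)|\lesssim2^{kd/2}\|z\|_2$. By \eqref{Binf}, $\vartheta^{-d/2}\lesssim\Lambda^{1/2}$. Together with \eqref{comm} for $p=\infty$, this gives
\[
\|\Delta_ku\|_\infty\lesssim\Lambda^{1/2}\big(\|\Delta_kg\|_\infty+\delta\Lambda2^{-(k-k_c)/8}\|u\|_\infty\big).
\]
Sum over $k>k_c+n$ and add \eqref{low}:
\begin{equation}\label{last}
\|u\|_\infty\lesssim(2^{n/24}+\Lambda^{1/2})G+\delta\Lambda^{3/2}2^{-n/8}\|u\|_\infty.
\end{equation}
The choice $2^n\approx\Lambda^{12}$ gives $\|u\|_\infty\lesssim\Lambda^{1/2}G$. The other estimates follow from \eqref{um}, \eqref{prod} and \eqref{Binf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-$(i)$]
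\textbf{Step 1: Smooth local solutions.} By Lemma \ref{Linv}, Ohm's law determines $j\in H^r$ as a linear function of $(v,E)\in H^r$ that depends on $B\in H^r$ in a locally Lipschitz way. If $\Gamma\in C([0,T];X^r)$ and $v\in L^2H^r$, then $j\in L^2H^r$ and $v\cdot\nabla v,\ j\times B\in L^2H^{r-1}$. The corresponding $L^1$ norms in time gain a factor $T^{1/2}$. Duhamel's formula for the heat and free Maxwell equations is therefore a contraction on a ball of this space for small $T$. So data in $X^r$ have local solutions, which satisfy \eqref{energy} and continue as long as $\|\Gamma(t)\|_{X^r}$ stays bounded.

\textbf{Step 2: The a priori estimate.} For a nonzero solution from Step 1 and an admissible weight, define
\[
\beta(t):=\sup_{k>k_c}2^{(k-k_c)/8}\|\Delta_kU(t)\|_\infty,
\]
\[
\cN=\cN(T):=\sup_{[0,T]}\|\Gamma\|_{X_m}+\big\||v|_m+\|v\|_Y+c\|E\|_m+|B|_m+c\beta\big\|_{L^2(0,T)}.
\]
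We claim that
\begin{equation}\label{apriori}
\cN\le\delta_0\quad\Longrightarrow\quad\cN\lesssim\|\Gamma_0\|_{X_m}+\cN^2.
\end{equation}
Apply Lemma \ref{LOhm} at each time with $\delta=\cN$ and $\Lambda=1+\beta/\cN$. Since $\|E\|_Y\lesssim\|E\|_m+\beta$, we have $\|G\|_{L^2(0,T)}\lesssim\cN$. Also $c\|\Lambda-1\|_{L^2(0,T)}\le1$. Now $j=\sigma(cE+F)$ with $F:=\PP(u\times B)$. Split $F$ into $F_1:=F/\Lambda$ and $F_2:=(\Lambda-1)F/\Lambda$. Then
\[
\|F_1\|_{L^2H_m}+c\|F_2\|_{L^1H_m}\lesssim\cN^2,
\]
and Lemma \ref{LMax} proves \eqref{apriori} for the terms that involve $E$, $B$ and $\beta$.

For the velocity, write $j=j_1+j_2$ with $j_2:=\sigma F_2$, so that
\begin{equation}\label{j12}
\|j_1\|_{L^2H_m}+\|j_2\|_{L^1H_m}\lesssim\cN.
\end{equation}
We have $\partial_tv-\nu\Delta v=\PP(f_1+f_2)$ with $f_1:=j_1\times B$ and $f_2:=j_2\times B-\dv(v\otimes v)$. From \eqref{prod}, $H^{d/2}\subset L^d$ and $\|B\|_{2d}^2\lesssim\|B\|_{H^1}\|\nabla B\|_2$ we get
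\[
\|f_1\|_{L^2H_{m'}}+\|f_1\|_{L^{4/3}L^{2d/3}}+\|f_2\|_{L^1H_{m'}}\lesssim\cN^2.
\]
Lemma \ref{Lheat} now bounds $\|v\|_{L^2Y}$. For $k\ge1$, the energy estimate for the heat equation gives
\[
\|\Delta_kv\|_{L^\infty L^2}+2^k\|\Delta_kv\|_{L^2L^2}\lesssim\|\Delta_kv_0\|_2+\|\Delta_kf_1\|_{L^2L^2}+\|\Delta_kf_2\|_{L^1L^2}.
\]
The block $k=0$ is controlled by \eqref{energy}, because $m_0\|\Gamma_0\|_2\lesssim\|\Gamma_0\|_{X_m}$. This proves \eqref{apriori}. As $\cN(T)$ is continuous, it follows that $\cN\lesssim\|\Gamma_0\|_{X_m}$ whenever the right-hand side is small enough.

\textbf{Step 3: Stability in $L^2$.} Consider two strong solutions with $u^1\in L^1(0,T;L^\infty)$, and denote their differences by bars. For almost every $t$,
\[
\bar u+\kappa\PP(\bar u\times B^2)=\bar v-\kappa c\bar E-\kappa\PP(u^1\times\bar B).
\]
Testing with $\bar u$ gives $\|\bar j\|_2\le C(c)(1+\|u^1\|_\infty)\|\bar\Gamma\|_2$. Ohm's law also shows that
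\[
\kappa\langle j^1\times B^1-j^2\times B^2,\bar v\rangle=\langle\sigma c\bar E-\bar j+\sigma v^1\times\bar B,\bar v\rangle.
\]
The convection term is bounded by $\|v^1\|_\infty\|\bar v\|_2\|\nabla\bar v\|_2$. The energy identity for $\bar v$ is valid because $\partial_t\bar v\in L^2H^{-1}+L^1L^2$. Therefore
\begin{equation}\label{stab}
\frac d{dt}\|\bar\Gamma\|_2^2\le C(c)\big(1+\|u^1\|_\infty+\|v^1\|_\infty^2\big)\|\bar\Gamma\|_2^2.
\end{equation}

\textbf{Step 4: Choice of the weight and conclusion.} We may assume that $\cS:=\cS_c(\Gamma_0)>0$. Let $a_l:=\|\Delta_l\Gamma_0\|_{X^{d/2}}/\cS$ for $1\le l\le k_c$, and $a_l:=1$ for all other $l\ge0$. The envelope $p_k:=\sup_l2^{-|k-l|/2}a_l$ satisfies
\[
a_k\le p_k\le p_0=1,\qquad2^{-1/2}\le p_{k+1}/p_k\le2^{1/2},\qquad\sum_{k\le k_c}p_k\le15.
\]
Choose also $\gamma_k\to\infty$ with $\gamma_0=1$, $\gamma_k\le\gamma_{k+1}\le2\gamma_k$ and $\sum\gamma_k^2\|\Delta_k\Gamma_0\|^2_{X^s}\le2\|\Gamma_0\|^2_{X^s}$. One sequence $\gamma$ serves for a whole compact set of nonzero data. For $\tau\ge0$ the weight
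\[
m_k:=2^{kd/2}p_k^{-1/2}+\frac{\cS}{\|\Gamma_0\|_{X^s}}2^{ks}\gamma_k+\tau2^{kr}
\]
is admissible, and $\|S_n\Gamma_0\|_{X_m}\lesssim\cS$ if $\tau=\tau(n)>0$ is small. By Steps 1 and 2, under \eqref{A} the solution $\Gamma^n$ with datum $S_n\Gamma_0$ is global and has $\cN\lesssim\cS$.

The second term of the weight and \eqref{j12} give \eqref{bound} for $\Gamma^n$. They also give
\begin{equation}\label{tails}
\sup_{t\ge0}\|(1-S_k)\Gamma^n(t)\|_{X^s}\lesssim\gamma_k^{-1}\|\Gamma_0\|_{X^s}.
\end{equation}
On bounded time intervals, $v^n$ and $B^n$ are bounded in $L^2L^\infty$, and $u^n$ is bounded in $L^{4/3}L^\infty$ by Lemma \ref{LOhm}. By Step 3 and \eqref{tails}, $\Gamma^n$ converges in $C([0,T];X^s)$ and $j^n$ converges in $L^1(0,T;L^2)$. The limit inherits all these bounds by Fatou's lemma, and is a strong solution. Uniqueness follows from \eqref{stab}. Continuous dependence follows from \eqref{stab} and \eqref{tails}, and from \eqref{bound} at $\Gamma_0=0$.

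Finally, let $s>\frac d2$. Lemma \ref{Linv} bounds $\|j\|_{H^s}$ by $C(\|B\|_{H^s})(c\|E\|_{H^s}+\|v\times B\|_{H^s})$. Since $\|v\times B\|_{H^s}\lesssim(\|v\|_\infty+\|\nabla v\|_{H^{s-1}})\|B\|_{H^s}$, the last assertion follows from \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-$(ii)$]
Given a compact set of data, take the admissible weight $m_k=(k_c+1)^{1/2}2^{ks}\gamma_k+\tau2^{kr}$. Here $\gamma_k$ increases slowly to infinity and $\tau=\tau(n)\in(0,1]$ is small, so that $\|S_n\Gamma_0\|_{X_m}\le R$ for some $R$ independent of $n$ and $\Gamma_0$. Suppose that $T\le1$ and $\cN(T)\le R'$. Below, $C'$ may depend on $R'$, $c$ and $\gamma$, but not on $n$ or $T$.

Repeat the proof of Lemma \ref{LOhm} with $\delta=R'$ and $\Lambda=1+\beta/R'$. Smallness of $\delta$ was needed for three absorptions. Since $b_k\le R'/\gamma_k$, the coefficients $q_k$ and the left-hand side of \eqref{tail} tend to zero uniformly as the index grows. So the absorptions in (a) and (b) work for all but finitely many blocks, and those blocks are bounded by $C'\|g\|_2$ by \eqref{L2}. The absorption in \eqref{last} works if we take $2^n\approx C'\Lambda^{12}$ there. Thus
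\[
\|u\|_\infty+\|u\|_m\le C'\Lambda^{1/2}(G+\|g\|_2).
\]
From $\kappa j=\sigma(v-u)$ and $F=j/\sigma-cE$ we get $\|(j,F)\|_{L^1H_m}+\|j\times B\|_{L^1H_{m'}}\le C'T^{1/4}$.

Splitting at frequency $2^k$ and using Lemma \ref{Lheat}, for every $k$ we have
\[
\|e^{\nu t\Delta}v(0)\|_{L^2(0,T;Y)}+\|\nabla v\|_{L^2(0,T;H^{d/2-1})}\le C'(2^kT^{1/2}+\gamma_k^{-1}).
\]
Since $\|v\cdot\nabla v\|_{H^{d/2-1}}\lesssim\|v\|_\infty\|\nabla v\|_{H^{d/2-1}}$, Lemma \ref{Lheat} shows that $\|v\|_{L^2Y}=o(1)$ as $T\to0$, uniformly. By \eqref{prod}, $\|v\cdot\nabla v\|_{L^1H_{m'}}=o(1)$ as well. The linear estimates of Step 2, with $F_1=f_1=0$, now give $\cN(T)\le CR+o(1)$, where $C\ge1$ does not depend on $R'$. With $R'=2CR$ the bootstrap closes on a uniform interval, and we conclude as in Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-$(iii)$]
By Step 4, $\Gamma^c$ is bounded in $L^\infty L^2$, and $\nabla v^c,\nabla B^c,j^c,cE^c$ are bounded in $L^2L^2$. Hence $(\partial_tv^c,\partial_tB^c)$ is bounded in $L^2H^{-3}$. By the Aubin-Lions lemma, along a subsequence $(v^c,B^c)$ converges strongly in $L^2_{\rm loc}$ and $j^c$ converges weakly. Amp\`ere's law identifies the limit of $j^c$ as $\curl B$. We may then pass to the limit in the momentum equation and in $\partial_tB^c=\curl(u^c\times B^c-j^c/\sigma)$, as in \cite{AG,KLN}.
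\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We begin with a singular solution of Ohm's law.

\begin{lemma}\label{Lsing}
For $\varepsilon\in(0,1)$ there are $\Psi_*,B_*,\pi_*$, smooth on $\R^d\setminus\{0\}$ and homogeneous of degrees $\varepsilon,0,\varepsilon$, such that $j_*:=\curl\Psi_*$ satisfies
\[
j_*+\kappa j_*\times B_*=\nabla\pi_*,\qquad\dv B_*=x\cdot B_*=0,\qquad j_*(e_1)=-e_1,\qquad B_*(e_1)=0.
\]
\end{lemma}
\begin{proof}
It suffices to make $X:=j_*+\kappa j_*\times B_*$ curl-free, since then $X=\nabla(x\cdot X/\varepsilon)$ by Euler's identity. As the equation is linear in $j_*$, we only need $j_*(e_1)$ to be a nonzero multiple of $e_1$. Let $R:=|x|$.

\emph{The case $d=2$.} In polar coordinates $(R,\varphi)$, take $\Psi_*=R^\varepsilon f(\varphi)e_3$ and $B_*=\kappa^{-1}k(\varphi)e_3$. Then $\curl X=0$ reads $f''+\varepsilon^2f=\varepsilon fk'$. With $\beta^2=2(1-\varepsilon^2)$, a solution is
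\[
f=e^{\beta\cos\varphi}\sin\varphi,\qquad k=-\frac1\varepsilon\Big(3\beta\sin\varphi+\frac{1-\varepsilon^2}2\sin2\varphi\Big).
\]
It has $j_*(e_1)=e^\beta e_1$ and $B_*(e_1)=0$.

\emph{The case $d=3$.} Let $z:=x_1/R$ and $\Omega:=e_1\times x$. Take $\Psi_*=R^{\varepsilon-1}F(z)\Omega$ and $B_*=\kappa^{-1}R^{-1}k(z)\Omega$, with $F,k\in C^\infty([-1,1])$. Put $f:=(1-z^2)F$ and $S:=f''+\varepsilon(1+\varepsilon)F$. Then
\[
\curl j_*=-R^{\varepsilon-3}S\,\Omega,\qquad j_*\cdot\nabla R=-R^{\varepsilon-1}f',\qquad j_*\cdot\nabla z=(1+\varepsilon)R^{\varepsilon-2}f.
\]
Since $j_*$ is axisymmetric, $\kappa\curl(j_*\times B_*)=-\big(j_*\cdot\nabla(k/R)\big)\Omega$. Thus $\curl X=0$ reads $(1+\varepsilon)fk'+f'k=-S$. With $\alpha:=1/(1+\varepsilon)$ and $F>0$, it is solved by
\[
k(z)=-\alpha f(z)^{-\alpha}\int_{-1}^zf^{\alpha-1}S\,dy.
\]
The substitution $y=-1+\tau(1+z)$ shows that $k$ is smooth at $z=-1$. In the same way it is smooth at $z=1$ provided that $I:=\int_{-1}^1f^{\alpha-1}S\,dy=0$.

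Take $F=1+\beta F_0$, where $0\le F_0\in C_c^\infty(-\frac12,\frac12)$ and $F_0(0)=1$. For $\beta=0$ we have $S=\varepsilon(1+\varepsilon)-2<0$, so $I<0$. An integration by parts on $[-\frac12,\frac12]$ gives
\[
I\ge-C+\frac{4(1-\alpha)}{\alpha^2}\int_{-1/2}^{1/2}|(f^{\alpha/2})'|^2\,dy,
\]
which tends to infinity with $\beta$, because $f(0)=1+\beta$ and $f(\frac12)=\frac34$. So $I=0$ for some $\beta>0$. Finally, $j_*(e_1)=2e_1$ and $\Omega(e_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}-$(i)$]
We construct an approximate solution and apply Lemma \ref{Lrel}, whose notation $R_M,R_O,R_V$ we use for the residuals.

\textbf{Step 1: Reduction and parameters.} By Lemma \ref{Linv} with $p=2$ and by density, we may assume that $\Gamma_*=(v_0,E^{\rm b},B^{\rm b})$, where
\[
\sigma cE^{\rm b}=j^{\rm b}+\PP\big((\kappa j^{\rm b}-\sigma v_0)\times B^{\rm b}\big)
\]
for some divergence-free $v_0,j^{\rm b},B^{\rm b}\in C_c^\infty$. After a translation, these three fields vanish for $|x|\le2$. It is enough to find, for $\delta\in(0,1)$, data within $C\delta$ of $\Gamma_*$ for which $\|B(T)\|_{H^s}$ is as large and $T$ as small as we wish, with an absolute constant $C$.

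Let $\varepsilon:=(\frac d2-s)/(8n_0)$, where $n_0\ge10$ is an absolute constant fixed in Step 3. Take the fields of Lemma \ref{Lsing} and write $\theta_L:=\theta(\cdot/L)$. Summing over dyadic annuli gives $\|(\theta_L-\theta_{L'})B_*\|_{H^s}\le C(\varepsilon,\kappa)L^{d/2-s}$ for $0<L'<L\le1$. Fix $L$ so that this is at most $\delta$. Define $j^\sharp:=\curl(\theta_L\Psi_*)\in L^2$ and
\[
\sigma cE^\sharp:=j^\sharp+\kappa\PP(j^\sharp\times\theta_LB_*)=\PP\big(j^\sharp+\kappa j^\sharp\times\theta_LB_*-\nabla(\theta_L\pi_*)\big).
\]
The last argument of $\PP$ is smooth and supported in $L\le|x|\le2L$, so $E^\sharp\in H^\infty$. Fix $V>0$ with $V\|E^\sharp\|_{H^s}\le\delta$, and then a large number $K$.

The remaining parameter is $\rho\to0$. From now on, constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on everything except $\rho$. Set
\[
N:=\rho^{-\varepsilon},\quad\eta:=\frac1{\log N},\quad M:=N^4,\quad J:=V\rho^{\varepsilon-1}=\frac V{N\rho},\quad T:=\frac{2K}{c\kappa JM}\approx\frac\rho{N^3}.
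\]
A field is \emph{negligible} if its $L^2$ norm is $O(N^{-\varepsilon}J\rho^{d/2})$ on $[0,T]$. Since $J\rho^{d/2}\gtrsim\rho^{1/2}/N$, any field of norm $O(\sqrt T)$ is negligible.

\textbf{Step 2: The outer fields.} With $\rho':=\rho/N$, let
\begin{gather*}
B^0:=B^{\rm b}+(\theta_L-\theta_{\rho'})B_*,\qquad j^0:=j^{\rm b}+V\curl\big((\theta_L-\theta_{\rho'})\Psi_*\big),\qquad E^0:=E^{\rm b}+VE^\sharp,\\
E^{\rm o}:=E^0+ct(\curl B^0-j^0),\qquad B^{\rm o}:=B^0-ct\,\curl E^0.
\end{gather*}
These fields are smooth and divergence-free, with $\|j^0\|_2\lesssim1$ and $\|j^0\|_\infty\lesssim JN$. Moreover, $\|B^0\|_{H^2}+\|j^0\|_{H^1}\lesssim\rho'^{\,d/2-2}$ and $T\rho'^{\,d/2-2}\lesssim J\rho^{d/2}/N$. So both $E^{\rm o}-E^0$ and the Maxwell residual of $(E^{\rm o},B^{\rm o},j^0)$ are negligible. The field
\[
R^0:=j^0-\sigma cE^0+\PP\big((\kappa j^0-\sigma v_0)\times B^0\big)
\]
is the projection of a field of size $O(|x|^{\varepsilon-1})$ supported in $|x|\le2\rho'$. Hence $\|R^0\|_2\lesssim\rho'^{\,d/2-1+\varepsilon}$, and $R^0$ is negligible too.

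\textbf{Step 3: The wall, its channels and the amplified wave.} The profiles in this step are functions of $y:=x-cte_1$. Let
\[
W:=\eta^4\rho,\quad\ell:=\frac{\eta^6W}M,\quad\ell':=\frac\ell N,\quad Q:=\{|y_1-\rho|\le\ell,\ |y_i|\le W\text{ for }2\le i\le d\},
\]
and
\[
Z:=J(M|Q|)^{1/2}\approx\eta^{3+2d}J\rho^{d/2}.
\]
Negligible fields have norm $O(\eta^2Z)$. Since $cT\ll W$, homogeneity gives
\begin{equation}\label{frozen}
|j^0+Je_1|\lesssim\eta^4J,\qquad|B^0|\lesssim\eta^4\qquad\text{for }y\in Q,\ 0\le t\le T.
\end{equation}

Take $\chi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-1+\eta^4,1-\eta^4]$, with $|\chi_0^{(k)}|\lesssim\eta^{-4k}$, and put $\chi:=\chi_0(\frac{y_1-\rho}\ell)\prod_{i=2}^d\chi_0(\frac{y_i}W)$.

Let $g:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ on $[0,\tau]$ and to $1$ at distance at least $\eta^4/M$ from $[0,\tau]+\mathbb Z$, with transitions of a fixed rescaled shape. Put $h:=M-(M-\eta^4)g^2$. Its mean is $\eta^4+(M-\eta^4)(\tau+O(\eta^4/M))$, so it equals $1$ for some $\tau$ with $M\tau=1+O(\eta^4)$. With this choice,
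\begin{equation}\label{h}
\eta^4\le h\le M,\qquad\int_0^1h=1,\qquad\int_0^1h(M-h)\le M(1-M\tau)\lesssim\eta^4M.
\end{equation}
Let $H$ be the periodic primitive of $h-1$ with $H(0)=0$, so that $|H|\le2$. Let $g_0$ be a $1$-periodic rescaled bump with values in $[0,1]$, supported in $[0,\tau]+\mathbb Z$ and equal to $1$ on $[\frac\tau3,\frac{2\tau}3]$. Below, $g,g_0,h,H$ are evaluated at $y_2/\ell'$. Define
\begin{gather*}
h_\chi:=1+\chi^2(h-1),\qquad b:=\frac{\chi g}\kappa\sqrt{\frac{2(M-\eta^4)}{h_\chi}},\\
\Psi:=-J\ell'\chi^2H,\qquad a:=\eta\,g_0\,\chi(2y-\rho e_1).
\end{gather*}
Then $\eta^4\le h_\chi\le M$, and $h_\chi=M$, $b=0$ on $\supp a$. Furthermore,
\begin{equation}\label{ab}
\kappa^2h_\chi b^2=2\chi^2(M-h),\qquad|b|\lesssim\eta^{-2}\sqrt M,\qquad\|a\|_2\approx\eta\sqrt{\frac{|Q|}M}=\frac{\eta Z}{JM}.
\end{equation}
All lengths in these definitions are at least $\rho N^{-10}$, and all amplitudes are bounded by fixed powers of $N$. So there is an absolute $n_0\ge10$ such that, for small $\rho$, the derivatives of order $k\le4$ of $a$, $b$, $h_\chi b$, $\Psi$ and $\chi^2(M-h)$ are at most $N^{n_0}\rho^{-k}$.

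Let $\lambda:=N^{3n_0}/\rho$ and define $\mu$ by $\mu^s\|a\|_2=\delta$. By the choice of $\varepsilon$,
\begin{equation}\label{cheap}
N^{n_0}\lambda^s\rho^{d/2}\le N^{-2n_0}.
\end{equation}
In particular $\mu\ge\lambda$ for small $\rho$. We use the following fields.
\begin{itemize}
\item The wall $(E^{\rm w},B^{\rm w},j^{\rm w})$ is the packet of Lemma \ref{Lpack} with profile $b$, frequency $\lambda$ and $\alpha\equiv1$.
\item The amplified wave $(E^{\rm p},B^{\rm p},j^{\rm p})$ is the packet with profile $a$, frequency $\mu$ and $\alpha(t):=e^{Kt/T}$. Note that $2\alpha'/c=\kappa JM\alpha$.
\item The Hall current in the wall is $j^{\rm H}:=-\kappa J\lambda^{-1}\curl(h_\chi b\sin(\lambda y_1)e_2)$.
\item The current in the channels is $j^{\rm ch}:=\curl(\Psi e_3)$. Its magnetic field is $B^{\rm ch}:=\PP(\Psi e_3)$.
\end{itemize}
For both packets Lemma \ref{Lpack} applies with $D_1,D_2\le N^{n_0}$, so $\zeta\le N^{-n_0}$. Set $j^{\rm in}:=j^{\rm ch}+j^{\rm H}+j^{\rm w}+j^{\rm p}$, $B^{\rm in}:=B^{\rm w}+B^{\rm p}$ and
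\[
\tilde E:=E^{\rm o}+E^{\rm w}+E^{\rm p},\qquad\tilde B:=B^{\rm o}+B^{\rm in}+B^{\rm ch},\qquad\tilde j:=j^0+j^{\rm in}.
\]
The fields $j^{\rm in}$ and $B^{\rm in}$ vanish for $y\notin Q$. With $\phi:=b\cos(\lambda y_1)+\alpha a\cos(\mu y_1)$, they satisfy
\begin{equation}\label{inner}
B^{\rm in}=-\phi e_2+O(N^{-n_0}),\qquad j^{\rm in}-Je_1=-Jh_\chi(e_1+\kappa\phi e_3)+O\Big(\frac J{\eta^4N}\Big).
\end{equation}
The largest error in the second formula is $O(J\ell'|\nabla\chi|)$ and comes from $j^{\rm ch}$. By \eqref{h} and \eqref{ab},
\begin{equation}\label{hall}
J^2\|h_\chi b\|_2^2\lesssim J^2M\int\chi^2(1-\chi^2)\,dy+J^2\int_Qh(M-h)\,dy\lesssim\eta^4Z^2.
\end{equation}
Consequently,
\begin{equation}\label{sizes}
\|\tilde j\|_\infty\lesssim JM,\qquad\|j^{\rm in}\|_2\lesssim Z,\qquad\|(B^{\rm in},E^{\rm w},E^{\rm p})\|_2\lesssim\frac Z{\eta^2J},\qquad\|(\tilde E,\tilde B,\tilde j)\|_2\lesssim1.
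\end{equation}

\textbf{Step 4: The residuals.} We claim that
\begin{equation}\label{res}
\|R_M\|_2+\|R_O\|_2+\sqrt T\|R_V\|_2\lesssim\eta^2Z.
\end{equation}

\textbf{Step 4a: The Maxwell equations.} The packets solve them exactly, and $\curl B^{\rm ch}=j^{\rm ch}$. Apart from the negligible term of Step 2, $R_M$ consists of $\frac1c\partial_tB^{\rm ch}=-\PP(\partial_1\Psi e_3)$ and $j^{\rm H}$. The first is negligible, and the second has norm $O(\eta^2Z)$ by \eqref{hall}.

\textbf{Step 4b: Ohm's law.} The field $\tilde E-E^0$ is negligible by Step 2 and \eqref{sizes}. The products of $\kappa\tilde j-\sigma v_0$ with $B^{\rm o}-B^0$ and with $B^{\rm ch}$ have norms $O(T)$ and $O(J^2M\ell'|Q|^{1/2})$. Both are negligible, since $JM\ell'\lesssim N^{-2}$. So is $R^0$. Up to negligible terms, $R_O$ is therefore the projection of
\[
\kappa j^{\rm in}\times B^0+\kappa(j^0+Je_1)\times B^{\rm in}+X,\qquad X:=j^{\rm in}+\kappa(j^{\rm in}-Je_1)\times B^{\rm in}.
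\]
The first two terms have norm $O(\eta^2Z)$ by \eqref{frozen} and \eqref{sizes}. Insert \eqref{inner} into $X$. The errors contribute $O(\eta^{-6}Z/N)$ in $L^2$. In the main part the $e_3$ components cancel, and by \eqref{ab} what remains is
\[
J\big[1-h_\chi(1+\kappa^2\phi^2)\big]e_1=-J\big[(M-1)\chi^2+\chi^2(M-h)\cos(2\lambda y_1)+\kappa^2M\alpha^2a^2\cos^2(\mu y_1)\big]e_1.
\]
The third term has norm $O(JM\eta\|a\|_2)=O(\eta^2Z)$. The second differs from the gradient of $-\frac J{2\lambda}\chi^2(M-h)\sin(2\lambda y_1)$ by a negligible field.

The first term is almost a gradient because $Q$ is thin. Write $\chi^2=\chi_1(y_1)\chi_2(y')$ and $\xi=(\xi_1,\xi')$. The symbol of $\PP$ satisfies $|\PP(\xi)e_1|^2=|\xi'|^2/|\xi|^2$, whose integral in $\xi_1$ is $\pi|\xi'|$. As $|\hat\chi_1|\le2\ell$,
\[
J^2M^2\|\PP(\chi^2e_1)\|_2^2\lesssim J^2M^2\ell^2\|\chi_2\|_2\|\nabla\chi_2\|_2\lesssim\frac{J^2M^2\ell^2W^{d-2}}{\eta^2}\approx\frac{M\ell}{\eta^2W}Z^2=\eta^4Z^2.
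\]

\textbf{Step 4c: The momentum equation.} We have $\kappa\PP(\tilde j\times\tilde B)=R_O-\tilde j+\sigma c\tilde E+\sigma\PP(v_0\times\tilde B)$, which is bounded in $L^2$ by \eqref{sizes} and Step 4b. Hence $\sqrt TR_V$ is negligible, and \eqref{res} is proved.

\textbf{Step 5: Conclusion.} Take $\Gamma_0:=(v_0,\tilde E(0),\tilde B(0))\in H^\infty$. By \eqref{cheap}, the fields $E^{\rm w},B^{\rm w},B^{\rm ch}$ tend to zero in $H^s$, uniformly on $[0,T]$. Since $\zeta|Q|^{1/2}=o(\|a\|_2)$, \eqref{packs} applies to the amplified wave. Thus, for small $\rho$ and an absolute constant $C$,
\[
\|\Gamma_0-\Gamma_*\|_{\mathcal X}\le C\delta,\qquad\|\tilde B(T)-B^{\rm p}(T)\|_{H^s}\le\|B^{\rm b}\|_{H^s}+2.
\]
By \eqref{sizes}, $T\|\tilde j\|_\infty\lesssim1$. Lemma \ref{Lrel}, \eqref{res} and \eqref{ab} show that every weak solution satisfies
\[
\|B(T)-\tilde B(T)\|_2\lesssim T\eta^2Z\approx\eta\|a\|_2.
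\]
Now \eqref{packs} with $f=B(T)-\tilde B(T)$ gives, for small $\rho$,
\[
\|B(T)\|_{H^s}\ge C^{-1}e^K\delta-\|B^{\rm b}\|_{H^s}-2.
\]
Since $K$ is arbitrary and $T\to0$ with $\rho$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}-$(ii)$]
Let $\mathcal F_n\subset\mathcal X$ be the set of data that have a weak solution on $[0,\frac1n]$ with $\|B(t)\|_{H^s}\le n$ for all $t$. By weak continuity, every datum that has a weak solution with $B\in L^\infty(0,T;H^s)$ lies in some $\mathcal F_n$. By Part $(i)$, $\mathcal F_n$ has empty interior.

The set $\mathcal F_n$ is also closed. Indeed, take a convergent sequence in $\mathcal F_n$ and the corresponding solutions. They obey \eqref{energy}, and $\partial_t\Gamma^i$ is bounded in $L^2H^{-3}$. Along a subsequence, $\Gamma^i(t)$ converges weakly in $L^2$ for every $t$, to a weakly continuous limit, and $j^i$ converges weakly in $L^2L^2$. Since $s>0$, the Aubin-Lions lemma gives strong convergence of $(v^i,B^i)$ in $L^2_{\rm loc}$. Hence the equations pass to the limit. The energy inequality and the $H^s$ bound are preserved by lower semicontinuity. Baire's theorem finishes the proof.
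\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a large $K$ and let $c\to\infty$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $K$ but not on $c$, while $C$ depends on neither. Take $v_0=0$, $n:=\lfloor\frac1{24}\log_2c\rfloor$ and $\tau:=\sigma c^2t\in[0,1]$.

\textbf{Step 1: The background.} The field $\mathcal E:=\curl(\theta x_2e_3)$ equals $e_1$ for $|x|\le1$. Let
\[
E^0:=-\frac Kn\sum_{k=1}^n\mathcal E(2^kx),\qquad\Theta:=\PP\big(E^0\times(\curl E^0)\big).
\]
Then $E^0=-Ke_1$ for $|x|\le2^{-n}$, and $\|E^0\|_\infty\lesssim1$, $\|E^0\|_{H^3}\lesssim c^{1/12}$, $\|\Theta\|_{H^2}\lesssim c^{1/6}$. Since $2^{ld/2}\|\Delta_l(\mathcal E(2^k\cdot))\|_2\le C2^{-|k-l|}$, we also have $\|E^0\|_{H^{d/2}}\le CKn^{-1/2}$.

Let $\gamma(\tau)$ solve $\gamma'+\gamma=-\frac\kappa\sigma e^{-\tau}(1-e^{-\tau})$ with $\gamma(0)=0$, and set
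\[
E^{\rm o}:=e^{-\tau}E^0+\frac\gamma c\Theta,\qquad B^{\rm o}:=-\frac{1-e^{-\tau}}{\sigma c}\curl E^0,\qquad j^{\rm o}:=\sigma ce^{-\tau}E^0-\sigma\gamma'\Theta.
\]
The Maxwell residual of this triple is $(-\curl B^{\rm o},\frac\gamma c\curl\Theta)$, and its residual in Ohm's law is $-\kappa\sigma\gamma'\PP(\Theta\times B^{\rm o})$. Their $L^2$ norms are $O(c^{-3/4})$, and so is $\|B^{\rm o}\|_{H^2}$.

\textbf{Step 2: The amplified wave.} Let $(E^{\rm p},B^{\rm p},j^{\rm p})$ be the packet of Lemma \ref{Lpack} with
\[
\rho:=\frac1c,\qquad\lambda:=nc,\qquad a:=a_0\theta(cx),\qquad\alpha:=\exp\Big(\frac{\kappa K(1-e^{-\tau})-\tau}2\Big),
\]
where $a_0$ is defined by $\lambda^{d/2}\|a\|_2=n^{-1/2}$. Then $a_0\lesssim1/n$, $\zeta\lesssim a_0/n$ and $c\|a\|_2\ge c^{-1/2}n^{-2}$. Let $(\tilde E,\tilde B,\tilde j)$ be the sum of the background and the packet. Then $\|\tilde j\|_\infty\lesssim c$.

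The packet stays in $|x|\lesssim1/c$, where $E^0=-Ke_1$. As $\frac2c\partial_t\alpha=\sigma c(\kappa Ke^{-\tau}-1)\alpha$, the main terms in \eqref{pack} cancel in
\[
j^{\rm p}-\sigma cE^{\rm p}+\kappa\sigma ce^{-\tau}E^0\times B^{\rm p},
\]
which therefore has norm $O(c\|a\|_2/n)$. The same bound holds for the other new terms in $R_O$, which are multiples of the projections of $j^{\rm p}\times B^{\rm p}$, $j^{\rm p}\times B^{\rm o}$ and $\Theta\times B^{\rm p}$. Moreover, $\sqrt T\|R_V\|_2\lesssim\|\tilde B\|_2\lesssim c^{-3/4}+\|a\|_2$. Hence the quantity $\mathcal R$ of Lemma \ref{Lrel} is $O(c\|a\|_2/n)$.

\textbf{Step 3: Conclusion.} Take $\Gamma_0:=(0,\tilde E(0),\tilde B(0))$. Since $cT=1/(\sigma c)$, Lemma \ref{Lrel} gives $\|B(T)-\tilde B(T)\|_2\lesssim\|a\|_2/n$ for every weak solution. By \eqref{packs}, for large $c$,
\[
\|\Gamma_0\|_{X^{d/2}}\le CKn^{-1/2},\qquad\|B(T)\|_{H^{d/2}}\ge C^{-1}e^{\kappa K/4}n^{-1/2}.
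\]
It remains to choose $K$ with $e^{\kappa K/4}>C^2C_*K$.
\end{proof}

\section{Appendix}\label{S6}

\subsection{Appendix A: Linear estimates}

We use the notation of Section \ref{S3}. The first lemma is a variant of the damped Strichartz estimates of \cite{AH}. The identity that gives the dissipation of $B$ is the one used in \cite{KLN}.

\begin{lemma}\label{LMax}
Let $c\ge1$ and let $m$ be admissible. Let $U$ solve the two Maxwell equations with $j=\sigma(cE+F_1+F_2)$, all fields being divergence-free. Then
\[
\|U\|_{L^\infty H_m}+\big\|c\|E\|_m+|B|_m+c\beta\big\|_{L^2_t}\lesssim\|U(0)\|_m+\|F_1\|_{L^2H_m}+c\|F_2\|_{L^1H_m}.
\]
\end{lemma}
\begin{proof}
Extending $F_1,F_2$ by zero, we work on $(0,\infty)$. Write $U_k:=\Delta_kU$, $j_k:=\Delta_kj$ and
\[
D_k:=\|U_k(0)\|_2+\|\Delta_kF_1\|_{L^2L^2}+c\|\Delta_kF_2\|_{L^1L^2}.
\]
The energy identity gives $\|U_k\|_{L^\infty L^2}+c\|E_k\|_{L^2L^2}\lesssim D_k$. Integrating
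\[
\|\curl B_k\|_2^2=\frac1c\frac d{dt}\langle E_k,\curl B_k\rangle+\|\curl E_k\|_2^2+\langle j_k,\curl B_k\rangle
\]
then gives $\|\nabla B_k\|_{L^2L^2}\lesssim(1+2^k/c)D_k$. In particular, $c\|U_k\|_{L^2L^2}\lesssim D_k$ for $k>k_c$.

For $d\ge2$ and $k\ge1$, the Strichartz estimate \cite{GV} states that
\[
\|e^{\pm it|D|}\Delta_kf\|_{L^8(\R;L^\infty)}\le C2^{k(d/2-1/8)}\|\Delta_kf\|_2.
\]
On divergence-free fields, the free Maxwell group is a combination of $e^{\pm ict|D|}$ with multipliers bounded on $L^2$. On an interval $I$ of length $c^{-2}$, Duhamel's formula and H\"older's inequality in time therefore give
\[
c\|U_k\|_{L^2(I;L^\infty)}\lesssim(c2^{-k})^{1/8}2^{kd/2}\Big(\inf_I\|U_k\|_2+c\|j_k\|_{L^1(I;L^2)}\Big).
\]
Square and sum over a partition of $(0,\infty)$ into such intervals. Use $\inf_I\|U_k\|_2\le c\|U_k\|_{L^2(I;L^2)}$ for the first term, and $c\|\cdot\|_{L^1(I)}\le\|\cdot\|_{L^2(I)}$ for the part $cE+F_1$ of the current. For $k>k_c$ we obtain
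\[
2^{(k-k_c)/8}c\|U_k\|_{L^2L^\infty}\lesssim2^{kd/2}D_k\le m_kD_k.
\]
The lemma follows by summing squares in $k$ and using Minkowski's inequality.
\end{proof}

Estimates of the following type appear in \cite{GIM,AG}.

\begin{lemma}\label{Lheat}
If $\partial_tv-\nu\Delta v=\PP(f_1+f_2)$, then
\[
\|v\|_{L^2Y}\lesssim\|v(0)\|_{H^{d/2-1}}+\|f_1\|_{L^{4/3}L^{2d/3}}+\|f_2\|_{L^1H^{d/2-1}}.
\]
\end{lemma}
\begin{proof}
We have $\|f\|_Y\lesssim\|\hat f\|_1$. For $k\in\mathbb Z$ put $a_k:=2^{k(d/2-1)}\|\hat f\|_{L^2(2^k\le|\xi|<2^{k+1})}$. Then
\[
\int_0^\infty\|e^{\nu t\Delta}f\|_Y^2\,dt\lesssim\int_0^\infty\Big(\sum_k2^ke^{-\nu4^kt}a_k\Big)^2dt\lesssim\sum_{k,l}2^{-|k-l|}a_ka_l\lesssim\|f\|^2_{H^{d/2-1}}.
\]
This handles $v(0)$ and, by Minkowski's inequality, $f_2$. By the H\"older and Hausdorff-Young inequalities, $\|e^{\nu t\Delta}\PP f\|_Y\lesssim t^{-3/4}\|f\|_{2d/3}$. The Hardy-Littlewood-Sobolev inequality in time then handles $f_1$.
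\end{proof}

\subsection{Appendix B: Approximate solutions and wave packets}

\begin{lemma}\label{Lrel}
Let $v_0\in C_c^\infty$ and $\tilde E,\tilde B,\tilde j\in C^1([0,T];H^2)$ be divergence-free. Define
\begin{gather*}
R_M:=\big(\tfrac1c\partial_t\tilde E-\curl\tilde B+\tilde j,\ \tfrac1c\partial_t\tilde B+\curl\tilde E\big),\qquad R_O:=\tilde j-\sigma c\tilde E+\PP\big((\kappa\tilde j-\sigma v_0)\times\tilde B\big),\\
R_V:=\PP(v_0\cdot\nabla v_0-\nu\Delta v_0-\tilde j\times\tilde B),\qquad\mathcal R:=\sup_{[0,T]}\big(\|R_M\|_2+\|R_O\|_2+\sqrt T\|R_V\|_2\big).
\end{gather*}
Assume that $T\le1$, $T\|\nabla v_0\|_\infty\le\frac18$ and $cT(c+\|v_0\|_\infty+\|\tilde j\|_{L^\infty L^\infty})\le K_0$. Then every weak solution on $[0,T]$ with datum $(v_0,\tilde E(0),\tilde B(0))$ satisfies
\[
\sup_{[0,T]}\|(E-\tilde E,B-\tilde B)\|_2\le C(K_0,\kappa,\sigma)\,cT\mathcal R.
\]
\end{lemma}
\begin{proof}
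Let $\bar v:=v-v_0$, $\bar j:=j-\tilde j$ and $\bar U:=(E-\tilde E,B-\tilde B)$. Since $j\in L^2L^2$, the linear theory of the Maxwell equations gives
\begin{equation}\label{lin}
\frac12\|U(t)\|_2^2-\frac12\|U(0)\|_2^2=-c\int_0^t\langle j,E\rangle\,d\tau,\qquad\|\bar U(t)\|_2\le c\int_0^t\|\bar j\|_2+\|R_M\|_2\,d\tau.
\end{equation}
Subtract from \eqref{energy} this identity and the momentum equation tested with $v_0$. We get
\[
\frac12\|\bar v(t)\|_2^2+\int_0^t\nu\|\nabla\bar v\|_2^2+\langle v\cdot\nabla v_0-\nu\Delta v_0,\bar v\rangle+\langle j\times B,v_0\rangle+\langle j,\tfrac1\sigma j-cE\rangle\,d\tau\le0.
\]
As $H^2\subset L^\infty$, we may test Ohm's law with $\tilde j$. This gives $\langle\tilde j,\frac1\sigma j-cE\rangle=\langle\tilde j\times B,\frac\kappa\sigma\bar j-v\rangle$. The last two terms of the integrand therefore add up to
\[
\frac1\sigma\|\bar j\|_2^2+\frac1\sigma\big\langle\bar j,\ \tilde j-\sigma cE+(\kappa\tilde j-\sigma v_0)\times B\big\rangle-\langle\tilde j\times B,\bar v\rangle.
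\]
With $A:=(1+\kappa+\sigma)K_0/(cT)$, it follows that
\begin{multline*}
\frac12\|\bar v(t)\|_2^2+\frac1\sigma\int_0^t\|\bar j\|_2^2\,d\tau\le\int_0^t\frac1\sigma\|\bar j\|_2\big(\|R_O\|_2+A\|\bar U\|_2\big)\,d\tau\\
+\int_0^t\|\bar v\|_2\big(\|R_V\|_2+A\|\bar U\|_2+\|\nabla v_0\|_\infty\|\bar v\|_2\big)\,d\tau.
\end{multline*}
Take the supremum in time and use Young's inequality and $T\le1$ to obtain
\[
\int_0^t\|\bar j\|_2^2\,d\tau\le CT\mathcal R^2+CA^2\int_0^t\|\bar U\|_2^2\,d\tau.
\]
By \eqref{lin}, $\|\bar U(t)\|_2^2\le Cc^2T^2\mathcal R^2+CK_0^2T^{-1}\int_0^t\|\bar U\|_2^2\,d\tau$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{Lpack}
Let $\lambda\ge1/\rho\ge1$, $a\in C_c^\infty(\R^d;\R)$ and $\alpha\in C^\infty([0,T])$, with $\alpha(0)=1$ and $\alpha(T)\ge1$. Suppose that $|\nabla^ka|\le D_1\rho^{-k}$ for $k\le4$ and $|\alpha^{(k)}|\le D_2(c/\rho)^k$ for $k\le2$. Put $\zeta:=D_1D_2/(\lambda\rho)$, $y:=x-cte_1$, $\phi:=a(y)\cos(\lambda y_1)$ and
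\[
A:=-\frac{\alpha(t)}{\lambda^2}\curl(\phi e_2),\qquad E:=-\frac1c\partial_tA,\qquad B:=\curl A,\qquad j:=\curl B-\frac1c\partial_tE.
\]
The packet $(E,B,j)$ is divergence-free, solves both Maxwell equations and vanishes for $y\notin\supp a$. With absolute constants,
\begin{equation}\label{pack}
E=\alpha\phi e_3+O(\zeta),\qquad B=-\alpha\phi e_2+O(\zeta),\qquad j=-\frac{2\alpha'}c\phi e_3+O(\zeta/\rho),
\end{equation}
and $\|(E,B)(t)\|_{H^s}\le CD_1D_2\lambda^s|\supp a|^{1/2}$ for $0\le s\le2$. There is also an absolute $\epsilon_0>0$ such that, if $\zeta|\supp a|^{1/2}+\|f\|_2\le\epsilon_0\|a\|_2$, then
\begin{equation}\label{packs}
\|(E,B)(0)\|_{H^s}\le C\lambda^s\|a\|_2,\qquad\|B(T)+f\|_{H^s}\ge C^{-1}\alpha(T)\lambda^s\|a\|_2.
\end{equation}
\end{lemma}
\begin{proof}
Write $A=\alpha(t)\mathcal A(y)$, where $\mathcal A=\lambda^{-1}a\sin(\lambda y_1)e_3-\lambda^{-2}\cos(\lambda y_1)\nabla a\times e_2$. Then
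\[
E=\alpha\partial_1\mathcal A-\frac{\alpha'}c\mathcal A,\qquad j=-\frac{2\alpha'}c\partial_1\mathcal A+\frac{\alpha''}{c^2}\mathcal A-\alpha(\Delta-\partial_1^2)\mathcal A,
\]
and \eqref{pack} follows. Each further derivative costs at most a factor $C\lambda$, and terms in which $a$ is differentiated gain a factor $(\lambda\rho)^{-1}$. This proves the upper bounds for $s=0$ and $s=2$, hence for all $s\in[0,2]$.

For the lower bound, test at $t=T$ with $\psi:=\lambda^{-2}\partial_1^2\phi\,e_2=-\phi e_2+O(\zeta)$. Interpolation between $L^2$ and $H^{-2}$ gives $\|\psi\|_{H^{-s}}\le C\lambda^{-s}\|a\|_2$. An integration by parts gives $\|\phi\|_2^2=(\frac12+O(\epsilon_0))\|a\|_2^2$. So $\langle B(T)+f,\psi\rangle\ge\frac14\alpha(T)\|a\|_2^2$ for small $\epsilon_0$, and \eqref{packs} follows by duality.
\end{proof}

\end{document}
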